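\documentclass[aps,prl,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\lb}{\label}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Sharp mass bounds for static black holes with pointlike sources
from two-dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve generic two-dimensional dilaton gravity with any number of pointlike
sources at rest. For sources in arbitrary stationary motion we bound the mass $M$
of the solution from below in terms of their total rest mass $m$. For spherical
configurations around a black hole of mass $M_0\ge0$ we obtain
$M-M_0\ge(2\sqrt2/3)\,m$ in four dimensions and $M-M_0>m$ in $D\ge5$. Both bounds
are optimal, and we also find the optimal bound for charged black holes. The
equality $M=m$ is possible only for $D=4$.
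\end{abstract}

\maketitle

Dilaton gravity in two dimensions (2D) retains the radial dynamics of spherically
symmetric gravity in a form that can often be treated exactly \cite{GKV}. Its vacuum
solutions are labelled by one number, the mass $M$ \cite{LK,Mann}. When matter is
added this classification is lost, and it becomes difficult even to say how much
gravitational mass is produced by a given amount $m$ of rest mass.

Pointlike sources are the simplest setting for this question. Their motion is known
exactly in special models \cite{MO}. Static solutions with one source, symmetric under
reflection about it, were constructed in Refs.\ \cite{MM,BB}. Cadoni and Mignemi
\cite{CM} extended these solutions to an arbitrary dilaton potential and coupling
function, and proposed to fix an integration constant by requiring $M=m$. Their
analysis is confined to a single source at rest. Moreover, as we shall see, that
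constant cannot affect the relation between $M$ and the invariant rest mass.

In this letter we remove the restrictions on the number of sources, on their motion
and on the reflection symmetry. We first give the general solution for sources at rest,
and then derive a lower bound on $M$ for every 2D model with positive potential.
Finally we turn to static, spherically symmetric solutions of $D$-dimensional Einstein
gravity, made of a black hole of mass $M_0$ (or a regular centre, $M_0=0$) and of
particles of total rest mass $m>0$. Whatever the orbits of the particles, we prove that
\beq\lb{main}
M-M_0\ge\frac{2\sqrt2}{3}\,m\quad(D=4),\qquad\qquad M-M_0>m\quad(D\ge5).
\eeq
Every value of $m$ for which the inequality is strict is realized by finitely many
pointlike sources of the 2D model. In particular, the fractional binding energy $1-M/m$
of a static spherical star cluster never exceeds $1-2\sqrt2/3\simeq5.7\%$. This is the
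value for a test particle on the innermost stable circular orbit of the Schwarzschild
metric \cite{Kaplan}.

The binding energy of spherical bodies in four dimensions has a long history. Bizo\'n,
Malec and \'O~Murchadha \cite{BMO} bounded it from below, taking the proper mass as
reference, and static perfect fluids were considered in Ref.\ \cite{KM}. For
collisionless matter it has been studied in detail along particular families of
equilibria \cite{GSR,LW}. The general estimates closest to ours are two. Calogero,
Calvo, S\'anchez and Soler \cite{CCSS} proved $|m/M-1|\le Z_c$ for the Einstein--Vlasov
system, where $Z_c$ is the central redshift; they pointed out that $Z_c$, unlike $M$ and
$m$, is not a conserved quantity. Andr\'easson's bound $8/9$ on the compactness
\cite{And,KS} implies $M\ge m/3$. For continuous clusters with purely circular orbits
\cite{Einstein}, Eq.\ (\ref{main}) follows at once from the energy of those orbits, and
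for $D\ge5$ it has a Newtonian counterpart in the virial theorem \cite{Chavanis}. To our
knowledge, no optimal bound valid for arbitrary orbits in the full theory has been
given before.

Let us start from the model of Ref.\ \cite{CM}, in units $\lambda=1$ and with many
sources,
\beq\lb{act}
{\cal A}=\frac12\int d^2x\sqrt{-g}\,\big(\phi R+V(\phi)\big)
-\sum_i m_i\int W_i(\phi)\,d\tau_i ,
\eeq
where $V$ and $W_i>0$ are smooth. The field equations are
$-\nabla_\mu\nabla_\nu\phi+g_{\mu\nu}(\nabla^2\phi-V/2)=T_{\mu\nu}$ and $R+V_\phi=2s$.
Here $s$ is the density of dilaton charge, and the subscript $\phi$ denotes a derivative.
For static fields we write $ds^2=-N^2dt^2+dl^2$, use a prime for $d/dl$, and set
$P=\phi'$ and $K=N'/N$. The equations become
\beq\lb{fe}
P'=\frac V2-\rho,\qquad KP=\frac V2+p,\qquad K'+K^2=\frac{V_\phi}{2}-s .
\eeq
Let $v$ be the velocity of a source relative to the static observers, and
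$\gamma=(1-v^2)^{-1/2}$. If $\langle X\rangle$ is the sum of $m_iX_i$ over the sources
per unit proper length, the energy density, pressure, dilaton charge and rest mass are
\beq\lb{mom}
\rho=\langle\gamma W\rangle,\qquad p=\langle\gamma v^2W\rangle,\qquad
s=\langle W_\phi/\gamma\rangle,\qquad m=\int\langle1\rangle\,dl .
\eeq
With $J=\int V d\phi$, the mass function \cite{Mann} satisfies
\beq\lb{mf}
\cM=\tfrac12\,(J-P^2),\qquad \cM'=\rho P .
\eeq
We call $M_0$ and $M$ its values at the inner and at the outer end of the matter.

By a static solution we mean a solution of Eqs.\ (\ref{fe}) with two kinds of matter.
The first is a finite set of sources at rest, which give $\delta$ functions in $\rho$
and $s$. The second is a continuous distribution of sources with arbitrary velocities
and couplings, and with locally integrable densities. The fields $N>0$ and $\phi$ are
continuous, while $P$ and $K$ are absolutely continuous except for jumps at the $\delta$
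functions. No transport equation will be used, so the gas may be collisionless or not.

Suppose first that only sources at rest are present, at points where $V\neq0$. Between
them $\cM$ is constant and Eqs.\ (\ref{fe}) give $(P/N)'=0$. Hence $P=\sigma N$ and
\beq\lb{vac}
ds^2=-\frac{J-2\cM}{\sigma^2}\,dt^2+\frac{d\phi^2}{J-2\cM}.
\eeq
Across a source the first and third of Eqs.\ (\ref{fe}) give
\beq\lb{jump}
P_+=P_--m_iW_i,\qquad K_+=K_--m_iW_{i\phi},
\eeq
which are the 2D form of Israel's conditions \cite{Israel}. The second equation gives
$K_\pm=V/(2P_\pm)$. Eliminating $K_\pm$ and using the continuity of $N$, we find
\beq\lb{match}
P_+P_-=-\frac{VW_i}{2W_{i\phi}},\qquad
\cM_+-\cM_-=\frac{m_iW_i}{2}\,(P_++P_-),\qquad
\frac{\sigma_+}{\sigma_-}=\frac{P_+}{P_-}.
\eeq
Conversely, patches (\ref{vac}) joined according to Eqs.\ (\ref{jump}) and (\ref{match})
solve the field equations, so this is the general solution. Since
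$(P_++P_-)^2=m_i^2W_i^2+4P_+P_-$, the mass of a solution with increasing dilaton is
\beq\lb{sum}
M-M_0=\sum_i m_i\sqrt{E_i^2+\tfrac14m_i^2W_i^4},\qquad\qquad
E^2\equiv\frac{V}{(W^{-2})_\phi},
\eeq
where each term is evaluated at the corresponding source. In the limit $m_i\to0$ one has
$E=WP$, the energy per unit mass of a test source in equilibrium.

The overall value of $\sigma$ only normalizes $t$, and it does not appear in
Eq.\ (\ref{sum}). The same is true for a reflection symmetric source, $P_+=-P_-$, for
which $2V=m^2WW_\phi$ and $\cM_\pm=J/2-m^2W^2/8$. The different conclusion of
Ref.\ \cite{CM} has a simple origin. In the gauge $ds^2=-Udt^2+dx^2/U$ the proper time
integral along the source equals $\sqrt U\,\delta(x)$, but it is replaced there by
$\delta(x)$. The parameter called $m$ then depends on the normalization of $t$, and can
be tuned to equal $M$. In the Schwarzschild example of that paper one finds $U=-1/4$ at
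the source, whose world line is therefore spacelike. With the invariant rest mass,
whether $M=m$ is possible must be decided by the field equations.

We now allow the sources to move. An explicit solution is no longer available, and the
local energy per unit rest mass, $\gamma WP$, may fall below the least value of $E$. We
therefore look for a quantity that grows outwards at least as fast as the rest mass, in
the spirit of the proofs of compactness bounds in Refs.\ \cite{And,KS}. Consider an
interval $l_0\le l\le l_1$ on which $P>0$, with $p=0$ at $l_0$. The second of
Eqs.\ (\ref{fe}) gives $p/P=K-V/(2P)$. Differentiating and using all three equations,
\beq\lb{pp}
\Big(\frac pP\Big)'=-s-\frac{V\rho}{2P^2}-\frac{(V+p)\,p}{P^2}.
\eeq
Notice that no term proportional to $\rho p$ appears. Given two functions $F(\cM)$ and
$a(\phi,\cM)\ge0$, define $\Phi=F-a\,p/P$. From Eqs.\ (\ref{mom}), (\ref{mf}) and
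(\ref{pp}) we obtain, away from the $\delta$ functions,
\beq\lb{vir}
\Phi'=\langle H\rangle+\frac{a\,p^2}{P^2}-a_{\cM}\,\rho\,p,
\eeq
where
\beq\lb{H}
H=\gamma W\left[F_{\cM}P+(1+2v^2)\frac{aV}{2P^2}
+(1-v^2)\frac{aW_\phi}{W}-v^2a_\phi\right].
\eeq

To compute the jump of $\Phi$ at a source at rest, we join the two sides of
Eq.\ (\ref{jump}) by $P=P_--\xi m_iW_i$ and $K=K_--\xi m_iW_{i\phi}$, with $0\le\xi\le1$
and $\phi$ fixed. Along this path we define $\cM=(J-P^2)/2$ and $p=KP-V/2$. Then
$d\cM/d\xi=m_iW_iP$ and $d(p/P)/d\xi=-m_iW_{i\phi}-m_iW_iV/(2P^2)$, so that
\beq\lb{virj}
\frac{d\Phi}{d\xi}=m_iH\big|_{v=0}-a_{\cM}\,m_iW_i\,p .
\eeq
Coincident sources are handled in the same way, summing over $i$. If $W_{i\phi}\le0$,
then $p$ is a concave function of $\xi$, and it is nonnegative because it is so at the
two ends. Finally, $a\,p/P$ vanishes at $l_0$ and is nonnegative at $l_1$. Integrating
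Eqs.\ (\ref{vir}) and (\ref{virj}) we arrive at the following criterion.

{\it Assume that $H\ge1$ for every source, also along the paths just described. Assume
further that either $a_{\cM}=0$, or $a_{\cM}\le0$ and all $W_{i\phi}\le0$. Then}
\beq\lb{crit}
m\le F(M)-F(M_0).
\eeq
No condition is needed at $l_1$, so Eq.\ (\ref{crit}) also holds for the part of a
configuration that lies inside any given point.

As a first application, take any potential $V>0$ and let the sources share an arbitrary
coupling $W$. Let $I$ be the range of the dilaton on $[l_0,l_1]$, and let $\ep>0$ be any
constant such that
\beq\lb{epsc}
\ep^2\,(W^{-2})_\phi(\phi_1)\le V(\phi_2)\qquad
\mbox{for all $\phi_1\le\phi_2$ in $I$.}
\eeq
We claim that
\beq\lb{gen}
M-M_0\ge\ep\,m .
\eeq
Indeed, let $\tilde V(\phi)$ be the minimum of $V$ over the part of $I$ to the right of
$\phi$. This function is Lipschitz and nondecreasing, and it satisfies $\tilde V\le V$
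and $\ep^2(W^{-2})_\phi\le\tilde V$. Choose $F=\cM/\ep$ and $a=\ep^2/(\tilde VW^3)$, and
put $u=\ep/W$. Then
\beq
\ep\,aV\ge u^3,\qquad \ep\,a\,\frac{W_\phi}{W}\ge-\frac u2,\qquad
\ep\,a_\phi\le\frac{3u}{2}.
\eeq
The last inequality holds almost everywhere, which is enough because $a_\phi$ drops out
of $H$ for sources at rest. The inequality of arithmetic and geometric means gives
$P+(1+2v^2)u^3/(2P^2)\ge\frac32u\,(1+2v^2)^{1/3}$. By concavity,
$(1+2v^2)^{1/3}\ge1+v^2/3$ for $v^2\le1$. Therefore
\beq
H\ge\gamma\left[\tfrac32(1+2v^2)^{1/3}-\tfrac12-v^2\right]
\ge\gamma\left(1-\tfrac12v^2\right)\ge1,
\eeq
and Eq.\ (\ref{gen}) follows from Eq.\ (\ref{crit}).

If $V$ is nondecreasing, the largest $\ep$ allowed by Eq.\ (\ref{epsc}) is the infimum
of $E$ over the points of $I$ where $W_\phi<0$. By Eq.\ (\ref{sum}), a single light
source approaches this value. The bound is then optimal: no static distribution binds
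more efficiently than the best test source. An example is given by the power laws of
Ref.\ \cite{CM}, $V=V_0\phi^h$ and $W=W_0\phi^k$, with $V_0,W_0>0$, $h\ge0$ and $k<0$.
For these, $E^2=V_0W_0^2\phi^{2k+h+1}/(2|k|)$.

Spherically reduced Einstein gravity needs a different choice of $a$, since its potential
may decrease and its sources have different couplings. Put $n=D-2\ge2$ and choose units
in which $8\pi G_D=n\Omega_n$, where $\Omega_n$ is the area of the unit $n$-sphere. The
standard reduction \cite{GKV}
\beq\lb{red}
ds^2_{(D)}=r^{1-n}ds^2+r^2d\Omega_n^2,\qquad \phi=r^n/n,
\eeq
leads to the model (\ref{act}) with
\beq\lb{JW}
J=r^{n-1}+\frac{q^2}{r^{n-1}}+\frac{r^{n+1}}{\ell^2},\qquad
W=r^{(1-n)/2}\sqrt{1+\frac{L^2}{r^2}} .
\eeq
Here $q$ is the suitably normalized charge of the black hole and $\ell$ is the anti-de
Sitter radius. The particles are neutral, and $L$ is their angular momentum per unit
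mass. The square root in $W$ accounts for their tangential kinetic energy, and the
prefactor comes from the Weyl rescaling in Eq.\ (\ref{red}). For $n=2$, $q=L=0$ and
$\ell=\infty$ one recovers the functions $V$ and $W$ of Ref.\ \cite{CM}. A 2D source at
rest represents a thin shell of particles on circular orbits with randomly oriented
planes (see e.g.\ Ref.\ \cite{GR}). The $D$-dimensional energy density and radial
pressure are $\rho/(\Omega_nr)$ and $p_r=p/(\Omega_nr)$.

We consider the asymptotically flat case, $\ell=\infty$ and $M_0\ge|q|$, and the neutral
anti-de Sitter case, $q=0$ and $M_0\ge0$. If there is a black hole, we assume that a
neighbourhood of its outer horizon is empty and we place $l_0$ there. If $M_0=0$ the
matter may reach a regular centre, where $p_r$ is bounded. In the whole exterior
$r^{n-1}>|q|$, so that $V>0$ and $KP>0$. Thus $P$ cannot pass continuously through zero.
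Nor can it change sign at a source, where $K$ increases because $W_\phi<0$. Hence $P>0$
everywhere, and we may define $b>0$ and $\psi$ by
\beq\lb{bpsi}
b^2=\frac{P^2}{r^{n-1}}=1-\frac{2\cM}{r^{n-1}}+\frac{q^2}{r^{2n-2}}+\frac{r^2}{\ell^2},
\qquad \psi=\frac{rV}{2b^2}-\frac{n-1}{2}.
\eeq
In the vacuum of mass $\cM$, a circular orbit of radius $r$ has squared speed $\psi$ and
energy $b/\sqrt{1-\psi}$ per unit mass.

Let $\beta$ be the total speed of a particle, so that $1-\beta^2=(1-v^2)/(1+L^2/r^2)$,
and let $\Gamma=(1-\beta^2)^{-1/2}$. From Eq.\ (\ref{JW}),
\beq
\gamma W=r^{(1-n)/2}\,\Gamma,\qquad
(1-v^2)\,r^n\frac{W_\phi}{W}=-\frac{n-1}{2}(1-v^2)-(\beta^2-v^2).
\eeq
We choose $F_{\cM}=1/\ep(\cM)$ and $a=\alpha(\cM)\,r^{(3n-1)/2}$, with $\ep,\alpha>0$. At
a regular centre $a\,p/P=\alpha\,\Omega_nr^{n+1}p_r/b$ tends to zero, as required. With
this power of $r$ all the terms in $v^2$ that do not contain $\psi$ cancel in
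Eq.\ (\ref{H}), leaving
\beq\lb{HD}
H=\Gamma\left[\frac b\ep+\alpha\,(1+2v^2)\,\psi-\alpha\beta^2\right].
\eeq
Now $1/\Gamma+\alpha\beta^2=\alpha+1/\Gamma-\alpha/\Gamma^2\le\alpha+1/(4\alpha)$, with
equality only for $\Gamma=2\alpha$. Consequently $H\ge1$ for all $v$ and $L$, provided
that
\beq\lb{key}
\psi\ge0,\qquad \frac b\ep+\alpha\psi\ge\alpha+\frac1{4\alpha}.
\eeq
These conditions no longer refer to the state of the matter.

To verify them we express $\psi$ in terms of $b$. In the asymptotically flat case put
$y=\cM/r^{n-1}$ and $\kappa=|q|/\cM\le1$, with $\kappa=0$ if $q=0$. Then
$b^2=1-2y+\kappa^2y^2$, and the quantity $S=1-\kappa^2y$ is positive because
$r^{n-1}>|q|$. One has $1-b^2=y(1+S)$ and $\psi=(n-1)yS/b^2$. It follows that
$b\le S\le1$ and
\beq\lb{psif}
\psi=(n-1)\Big(\frac1{b^2}-1\Big)\frac{S}{1+S},\qquad
S=\sqrt{1-\kappa^2+\kappa^2b^2}.
\eeq
In the anti-de Sitter case one has instead
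\beq\lb{psia}
\psi=\frac{(n-1)\,y+r^2/\ell^2}{b^2}>0,\qquad
\psi\ge\frac{n-1}{2}\Big(\frac1{b^2}-1\Big).
\eeq
In both cases $\psi\ge0$ and $\psi\ge(n-1)(1/b-1)$.

For $D\ge5$ we take $\ep=1$ and $\alpha=1/2$, so that Eq.\ (\ref{key}) reads
$b+\psi/2\ge1$. This is obvious for $b\ge1$. For $b<1$ it follows from $n-1\ge2$, which
gives $b+\psi/2-1\ge(1-b)^2/b$. Equality requires $b=1$ and $\psi=0$, and hence $\cM=0$.
The set where $\cM=0$ carries no rest mass, by Eq.\ (\ref{mf}). Thus Eq.\ (\ref{crit}) is
strict, and we have proved
\beq\lb{high}
m<M-M_0\qquad(D\ge5).
\eeq

For $D=4$ we begin with the asymptotically flat case. The function $z(6-9z+4z^2)$
increases from $0$ to $1$ on $0\le z\le1/4$. We define $z(\cM)$ in this interval, and
three further functions of $\cM$, by
\beq\lb{isco}
z(6-9z+4z^2)=\kappa^2,\qquad r_*=\cM\,(6-9z+4z^2),\qquad
\ep^2=\frac{16(1-z)^3}{(3-4z)(6-9z+4z^2)},\qquad
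\alpha^2=\frac{1-z}{3-4z}.
\eeq
As $\cM$ grows, $z$ and $\alpha$ do not increase, while $r_*$ increases strictly. In
particular $a_{\cM}\le0$. At $r=r_*$ one finds $\kappa^2y=z$, $b_*^2=4(1-z)^2y$ and
$\psi_*=1/[4(1-z)]\le1/3$, so that
\beq\lb{tan}
\ep=\frac{b_*}{\sqrt{1-\psi_*}},\qquad \alpha=\frac1{2\sqrt{1-\psi_*}}.
\eeq
At fixed $\cM$, the squared energy of a circular orbit is
$b^2/(1-\psi)=(1-2y+\kappa^2y^2)^2/(1-3y+2\kappa^2y^2)$. It is stationary when
$1-6y+9\kappa^2y^2-4\kappa^4y^3=0$, and this equation holds at $r=r_*$. Thus $r_*$ and
$\ep$ are the radius and the energy of the innermost stable circular orbit, and
$d\psi/db=-2(1-\psi_*)/b_*$ there. Together with Eq.\ (\ref{tan}), this shows that at
$b=b_*$ the function $b/\ep+\alpha\psi(b)$ has zero derivative and equals
$\alpha+1/(4\alpha)$.

To establish Eq.\ (\ref{key}) it is now enough to show that $\psi$ is convex in $b$. For
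$\kappa=0$ this is clear from $\psi=(b^{-2}-1)/2$. For $\kappa>0$ put $c=1-\kappa^2$.
Then Eq.\ (\ref{psif}) becomes $\psi=(S-c)/(\kappa^2b^2)-1$, and
\beq
\kappa^2b^4\,\frac{d^2\psi}{db^2}=2S+\frac{5c}{S}-\frac{c^2}{S^3}-6c
\ \ge\ 2S+\frac{4c}{S}-6c\ >\ 0,
\eeq
where we used $0\le c<S^2\le S\le1$. The criterion (\ref{crit}) now gives
\beq\lb{four}
m\le m_{\rm max}\equiv\int_{M_0}^{M}\frac{d\cM}{\ep(\cM)}\qquad(D=4).
\eeq
For $q=0$ one has $z=0$, $r_*=6\cM$ and $\ep=2\sqrt2/3$, and Eq.\ (\ref{four}) is the
first of Eqs.\ (\ref{main}). At the other extreme, $\kappa=1$, one has $\ep^2=27/32$.
The integral in Eq.\ (\ref{four}) is the rest mass that the hole would absorb by slow
accretion from its innermost stable orbit, as in Bardeen's law for rotating holes
\cite{Bardeen}. In the anti-de Sitter case we keep the values $\ep=2\sqrt2/3$ and
$\alpha=1/\sqrt3$. Since $(b^{-2}-1)/2$ is convex for all $b>0$, Eq.\ (\ref{psia}) again
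implies Eq.\ (\ref{key}). Hence Eqs.\ (\ref{main}) hold for every $\ell$.

We can also identify the case of equality in Eq.\ (\ref{four}). By Eq.\ (\ref{vir}) it
requires $p=0$ and $H=1$. By strict convexity, almost every particle must then have
$r=r_*(\cM)$, $v=0$ and $\beta^2=\psi_*$. This excludes $\delta$ functions, across which
$\cM$ changes at fixed $r$. What is left is the continuous Einstein cluster
\cite{Einstein} in which each particle moves on the innermost stable orbit of the mass
it encloses. This cluster does solve the field equations, because for $p=0$
Eq.\ (\ref{pp}) reduces to $\beta^2=\psi$, and it has $d\cM=\ep\,dm$. For $M_0>0$ it
attains the bound. For $M_0=0$ its centre is singular, so the bound is strict for
regular clusters.

It remains to show that, for $\ell=\infty$ and given $M>M_0\ge|q|$, finitely many sources
at rest fill the whole range $0<m<M-M_0$ for $D\ge5$, and $0<m<m_{\rm max}$ for $D=4$.
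For the model (\ref{JW}) the matching conditions (\ref{match}) read
\beq\lb{shell}
n-1+2\beta^2=\frac{rV}{b_+b_-},\qquad
m_i=\frac{2\sqrt{1-\beta^2}}{b_++b_-}\,(\cM_+-\cM_-).
\eeq
Given $\cM_-<\cM_+$ and a radius outside the horizon of $\cM_+$, the first equation
determines $\beta^2$. By Eq.\ (\ref{bpsi}), $0\le\psi_-\le\beta^2\le\psi_+$. Whenever
$\beta^2<1$ we obtain a solution, with $L^2=r^2\beta^2/(1-\beta^2)$ and with $m_i$ given
by the second equation.

Take first a single source, with $\cM_-=M_0$ and $\cM_+=M$. For $r\to\infty$ one has
$\beta\to0$ and $m\to M-M_0$. On the other hand $\beta^2$ diverges at the horizon of
mass $M$, so there is a largest radius at which $\beta^2=1$, and there $m\to0$. By
continuity every value $0<m<M-M_0$ occurs, which settles the case $D\ge5$. For $D=4$,
Eq.\ (\ref{shell}) gives $m/(M-M_0)=1+(M+M_0)/(4r)+O(r^{-2})$ at large $r$, so the value
$m=M-M_0$ occurs as well.

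To reach the larger values in $D=4$, divide the interval from $M_0$ to $M$ into equal
steps, $M_0<M_1<\dots<M_\nu=M$. Place the $j$-th source, with $\cM_-=M_{j-1}$ and
$\cM_+=M_j$, at $r_j=\chi\,r_*(M_j)$, where $\chi\ge1$. These radii increase with $j$.
The function $\psi(b)$ is convex, nonnegative and zero at $b=1$, so it decreases with
$b$, and hence with $r$. Therefore $\beta_j^2\le\psi_*\le1/3$, and all the sources are
admissible. For $\chi\to\infty$ the total rest mass tends to $M-M_0$. For $\chi=1$ and
$\nu\to\infty$, the ratio $m_j/(M_j-M_{j-1})$ is bounded by $1/b_*$, and it approaches
$1/\ep(M_j)$ uniformly for $M_j$ bounded away from zero. Thus $m\to m_{\rm max}$.
Continuity in $\chi$ gives every intermediate value, and the proof is complete.

We can now answer the question raised in Ref.\ \cite{CM}. For $D\ge5$ the equality $M=m$
is impossible. For $D=4$ it can be realized with finitely many sources at rest if and
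only if $M<m_{\rm max}$. For a Schwarzschild black hole this condition is
\beq
\frac{M_0}{M}<1-\frac{2\sqrt2}{3}.
\eeq
The simplest example has $M_0=0$ and one source. In this case Eq.\ (\ref{shell}) gives
$m/M=(1+2\beta^2)\sqrt{1-\beta^2}/(1+\beta^2)$, which equals one for
$\beta^2=(\sqrt{17}-1)/8$.

Some questions are left open. We have shown that Eq.\ (\ref{gen}) is optimal only for
nondecreasing potentials. For anti-de Sitter black holes the constants in
Eq.\ (\ref{main}) are the best ones that do not depend on $\ell$, since
Eq.\ (\ref{shell}) is continuous in $1/\ell^2$, but we have not found the optimal bound at
fixed $\ell$ and fixed masses. Finally, the configurations that fill the allowed range
are concentrated in phase space, and we have not examined their stability.

\end{document}
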